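# An elementary proof of the Buff–Goncharuk theorem on complex rotation numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buff and Goncharuk proved that Arnold's complex rotation number extends continuously to the real axis, and they described its boundary values. We give a short, self-contained proof of their full theorem. The main step bounds the distance between the complex and ordinary rotation numbers by the invariant measure of short intervals. Neither the Herman–Yoccoz theorem nor Tsujii's theorem is needed. We also obtain the sharp constant in the bound on the size of bubbles.

## 1. Introduction

Let $f$ be an orientation-preserving analytic diffeomorphism of $\mathbb R/\mathbb Z$, and put
$$f_\omega=f+\omega,\qquad D_f=\int_0^1|f''/f'|\,dx .$$
For $\omega$ in the upper half-plane $\mathbb H$, glue the two sides of the annulus $\{0\le \operatorname{Im}z\le\operatorname{Im}\omega\}/\mathbb Z$ by $f_\omega$. The result is a torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, in which $\mathbb R/\mathbb Z$ represents the period $1$. The class $\tau_f(\omega)\in\mathbb H/\mathbb Z$ of $\tau$ is the *complex rotation number* [A].

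A cycle is *parabolic* if its multiplier is $1$. A circle diffeomorphism is *hyperbolic* if it has cycles and none of them is parabolic. Fractions $p/q$ are in lowest terms.

**Theorem.** *The map $\tau_f$ has a continuous extension $\bar\tau_f$ to $(\mathbb H\cup\mathbb R)/\mathbb Z$. For real $\omega$:*

1. *If $\operatorname{rot}f_\omega$ is irrational, then $\bar\tau_f(\omega)=\operatorname{rot}f_\omega$.*
2. *If $f_\omega$ has a parabolic cycle, then $\bar\tau_f(\omega)=\operatorname{rot}f_\omega$.*
3. *If $f_\omega$ is hyperbolic and $\operatorname{rot}f_\omega=p/q$, then $\bar\tau_f(\omega)\in\mathbb H/\mathbb Z$, and $\bar\tau_f(\omega)$ lies in the closed disk of radius $D_f/(16\pi q^2)$ tangent to $\mathbb R/\mathbb Z$ at $p/q$.*

*The constant $16\pi$ is optimal for every $p/q$.*

### Previous results

With the larger radius $D_f/(4\pi q^2)$, this is the Main Theorem of Buff and Goncharuk [BG]. Part 1 answers a question of Ghys. Earlier, Risler [R] and Moldavskii [M] had treated non-tangential limits in the Diophantine case. The hyperbolic case was studied by Ilyashenko and Moldavskii [IM] and by Goncharuk [G1], and the parabolic case by Lacroix (unpublished) and Goncharuk [G1].

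The proof in [BG] is the only one I know of the full theorem. The later papers [G2, G3, GG] quote the theorem with the constant $4\pi$, and [GG] improves the order $q^{-2}$ near irrationals of bounded type.

That proof is indirect. It first finds radial limits almost everywhere, using the Herman–Yoccoz linearization theorem and Tsujii's theorem that Liouville parameters have measure zero. It then proves that the candidate boundary function is continuous, using linearizing charts and a quasiconformal comparison with a model torus. It concludes with the Poisson formula.

### What is new

We compute the unrestricted limit at each real point directly, and use none of the tools in the preceding paragraph. The new ingredient is the estimate
$$|\tau_f(t+iy)-\operatorname{rot}f_t|\le C\,\sup_a\mu\big([a,a+y)\big),$$
valid for small $y$ and every $f_t$-invariant probability measure $\mu$ (Proposition 3). It follows from the mean value inequality and gives part 1 at once, with no arithmetic conditions. The same mean value bound handles the parabolic case without leaving the original annulus. The sharp constant also appears to be new.

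Three ideas are borrowed, though everything we need from them is proved here:

- Ascending curves are due to Risler [R]. Their use for hyperbolic maps is due to Buff and Goncharuk [G1, BG].
- Lemma 4 is a version of the Yoccoz-type inequality of [BG].
- Case C of §5 uses the observation from [BG] that orbits cross all disappearing parabolic points in the same direction.

## 2. Setup

Fix a lift $F$ of $f$ and write $F_\omega=F+\omega$. For real $s$, let $\theta(s)=\lim F_s^n(0)/n$. We use the following textbook facts.

- The function $\theta$ is continuous.
- If $\theta(s)>p/q$, then $F_s^q-p>\mathrm{id}$. If $\theta(s)=p/q$, then the periodic points of $f_s$ lift to the fixed points of $F_s^q-p$.
- The map $f_s$ has an invariant probability measure $\mu$. Viewed as a periodic measure on $\mathbb R$, any such $\mu$ satisfies
$$\int_{\mathbb R/\mathbb Z}(F_s-\mathrm{id})\,d\mu=\theta(s),\qquad \mu\big([x,F_s^q(x)-p)\big)=q\theta(s)-p\ \text{ if }F_s^q(x)-p\ge x. \tag{1}$$

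Choose $\delta,c\in(0,1)$ so that $F$ and $F^{-1}$ extend univalently to $|\operatorname{Im}z|<\delta$, with
$$0<\frac{\operatorname{Im}F^{\pm1}(z)}{\operatorname{Im}z}<\frac1c\qquad\text{for }0<|\operatorname{Im}z|<\delta. \tag{2}$$

Let $\gamma\subset\{|\operatorname{Im}z|<\delta\}$ be the graph of a smooth $1$-periodic function. Call $\gamma$ *ascending* for $\omega\in\mathbb C$ if $F_\omega(\gamma)$ lies strictly above $\gamma$. In that case let $S$ be the closed strip between the two curves. Gluing the sides of $S/\mathbb Z$ by $F_\omega$ gives a complex torus, which has exactly one holomorphic $1$-form with period $1$ along $\gamma$. A primitive $\Phi$ of this form is holomorphic near $S$ and satisfies
$$\Phi(z+1)=\Phi(z)+1,\qquad \Phi\circ F_\omega=\Phi+\tau\ \text{ near }\gamma, \tag{3}$$
for a constant $\tau=\tau(\omega,\gamma)$. Since the form is unique, the existence of a holomorphic solution of (3) near $S$ determines $\tau$. For $\omega\in\mathbb H$, the function $\tau(\omega):=\tau(\omega,\mathbb R)$ is a lift of $\tau_f$.

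Suppose a smooth function $\Psi$ satisfies (3) with $\sigma$ in place of $\tau$. Stokes' formula for $(\Phi-\Psi)\,d\Phi$ gives
$$\iint_{S/\mathbb Z}d\Phi\wedge d\Psi=\sigma-\tau. \tag{4}$$
Taking $\Psi=\overline\Phi$ gives the area formula
$$\iint_{S/\mathbb Z}|\Phi'|^2=\operatorname{Im}\tau>0. \tag{5}$$

**Lemma 1.** *The number $\tau(\omega,\gamma)$ is locally constant in $\gamma$ and continuous in $\omega$.*

*Proof.* The same $\Phi$ solves (3) for all curves close to $\gamma$. This proves the first claim.

Let $\eta$ be a smooth cutoff function on $\mathbb C/\mathbb Z$ with compact support, equal to $0$ near $\gamma$ and to $1$ near $F_\omega(\gamma)$. For small $\varepsilon\in\mathbb C$, let $\tilde S,\tilde\Phi,\tilde\tau$ correspond to $(\omega+\varepsilon,\gamma)$. The diffeomorphism $\psi=\mathrm{id}+\varepsilon\eta$ maps $S$ onto $\tilde S$ and respects the gluings. By (4) with $\Psi=\tilde\Phi\circ\psi$, Cauchy–Schwarz and (5),
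$$\tilde\tau-\tau=\varepsilon\iint_{S/\mathbb Z}\Phi'\cdot(\tilde\Phi'\circ\psi)\,dz\wedge d\eta=O\big(|\varepsilon|\sqrt{\operatorname{Im}\tau\,\operatorname{Im}\tilde\tau}\big).$$
Since $\operatorname{Im}\tilde\tau\le\operatorname{Im}\tau+|\tilde\tau-\tau|$, this forces $\tilde\tau\to\tau$ as $\varepsilon\to0$. ∎

A continuous function on $\mathbb H$ with a finite limit at every real point extends continuously to $\mathbb H\cup\mathbb R$. Replacing $F$ by $F+\omega_0$, it therefore suffices to find the limit of $\tau=\tau(\omega)$ as
$$\omega=t+iy\to0,\qquad 0<y<\delta .$$
Until §6 we take $\gamma=\mathbb R$, so $S=\{0\le\operatorname{Im}z\le y\}$. Constants in $O(\cdot)$ and $\asymp$ depend only on $F$.

## 3. The basic estimate and the irrational case

For $x\in\mathbb R$ and a probability measure $\mu$ on the circle, put
$$M(x)=y\,\max\{|\Phi'(z)|:z\in S,\ |\operatorname{Re}z-x|\le y\},\qquad \mu^*(y)=\sup_a\mu\big([a,a+y)\big)\le1 .$$

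**Lemma 2.** *With $C=12/(\pi c^2)$, every probability measure $\mu$ satisfies*
$$\int M^2\,d\mu\le C\,\mu^*(y)\operatorname{Im}\tau .$$

*Proof.* Let $S'=\{-cy<\operatorname{Im}z<(1+c)y\}$. By (2), $F_\omega$ maps the lower component of $S'\setminus S$ univalently into $S$, and $F_\omega^{-1}$ does the same for the upper component. So (3) extends $\Phi$ holomorphically to $S'$, and (5) gives
$$\iint_{S'/\mathbb Z}|\Phi'|^2\le3\operatorname{Im}\tau .$$
The mean value inequality on disks of radius $cy$ gives
$$M(x)^2\le\frac1{\pi c^2}\iint_{S'\cap\{|\operatorname{Re}z-x|<2y\}}|\Phi'|^2 .$$
Integrate against $\mu$ and apply Fubini's theorem. An open interval of length $4y$ has measure at most $4\mu^*(y)$, and the bound follows. ∎

**Proposition 3.** *If $|s-t|\le y$ and $\mu$ is an $f_s$-invariant probability measure, then*
$$|\tau(t+iy)-\theta(s)|\le4C\mu^*(y).$$
*In particular, if $F_s^q-p\ge\mathrm{id}+y$, then $|\tau(t+iy)-\theta(s)|\le4C\,(q\theta(s)-p)$.*

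*Proof.* By (3), $\Phi(x)+\tau=\Phi(F_s(x)+\omega-s)$. Since $|\omega-s|\le2y$,
$$|\Phi(F_s(x))-\Phi(x)-\tau|\le2M(F_s(x)). \tag{6}$$
The function $\Phi-\mathrm{id}$ is periodic, so invariance and (1) give $\int(\Phi\circ F_s-\Phi)\,d\mu=\theta(s)$. Integrating (6), we get
$$|\tau-\theta(s)|^2\le4\int M^2d\mu\le4C\mu^*(y)\operatorname{Im}\tau\le4C\mu^*(y)\,|\tau-\theta(s)| .$$
If $F_s^q-p\ge\mathrm{id}+y$, then (1) gives $\mu^*(y)\le q\theta(s)-p$. ∎

**Proof of part 1.** Suppose $\theta(0)$ is irrational. Given $\varepsilon>0$, choose $p/q$ with $0<q\theta(0)-p<\varepsilon$. Then $F^q-p>\mathrm{id}$, so $F_t^q-p\ge\mathrm{id}+y$ for all small $\omega$. Proposition 3 with $s=t$ gives
$$\limsup_{\omega\to0}|\tau(\omega)-\theta(0)|\le4C\varepsilon .\qquad∎$$

Proposition 3 also shows that $\tau$ is bounded as $\omega\to0$, whatever the value of $\theta(0)$. Applying Lemma 2 to Dirac masses and to Lebesgue measure then gives
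$$\sup_S|\Phi'|=O(1/y),\qquad \int_0^1M^2\,dx=O(y). \tag{7}$$

From now on $\theta(0)=p/q$, and we write
$$g_s=F_s^q-p,\qquad g=g_0,\qquad \lambda=q\tau-p .$$

## 4. Cycles that persist

Fix a sequence $\omega=t+iy\to0$. Call a cycle of $f$ *persistent* if some lift $\alpha$ of one of its points is a limit of fixed points $\alpha(t)$ of $g_t$ along the sequence.

**Lemma 4.** *Suppose that $\tau\to\tau_*\ne p/q$ along the sequence. Then no parabolic cycle is persistent, and the multipliers $\rho$ of the persistent cycles satisfy*
$$\sum\frac{\pi}{|\log\rho|}\le\frac{\operatorname{Im}\tau_*}{|q\tau_*-p|^2}.$$

*Proof.* We apply the length–area method to straight segments crossing $S$ near a persistent cycle.

Put $\alpha_k=F_t^k(\alpha(t))$ and $a_k=F'(F^{k-1}(\alpha))$, so that $\rho=a_1\cdots a_q$. There is a unique real $\kappa$ for which the recursion
$$b_0=1,\qquad b_k=a_kb_{k-1}+\kappa$$
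ends with $b_q=1$. All $b_k$ are positive: use forward induction if $\kappa\ge0$, and backward induction if $\kappa<0$. Since $b_k-\kappa=a_kb_{k-1}>0$, the number
$$L=\sum_{k=1}^q\int_0^1\frac{dv}{b_k-\kappa v}$$
is finite and positive, and
$$\kappa L=\sum_{k=1}^q\log\frac{b_k}{a_kb_{k-1}}=-\log\rho .$$

Fix $R>0$. For $|\xi|\le R$ and $0\le v\le1$, let
$$z_k(\xi,v)=\alpha_k+y\xi(b_k-\kappa v)+iyv\in S .$$
Uniformly in $\xi$, we have $z_k(\xi,1)=F_\omega(z_{k-1}(\xi,0))+o(y)$. By (3) and (7),
$$\Phi(z_k(\xi,1))=\Phi(z_{k-1}(\xi,0))+\tau+o(1).$$
Also $z_q(\xi,0)=z_0(\xi,0)+p$. Summing over $k$ gives
$$\sum_{k=1}^q\big[\Phi(z_k(\xi,1))-\Phi(z_k(\xi,0))\big]=q\tau_*-p+o(1).$$
Since $|\partial_vz_k|=y\sqrt{1+\kappa^2\xi^2}$, Cauchy–Schwarz yields
$$\frac{|q\tau_*-p|^2+o(1)}{L\,(1+\kappa^2\xi^2)}\le\sum_{k=1}^q\int_0^1|\Phi'(z_k)|^2\,y^2(b_k-\kappa v)\,dv .$$
For $1\le k\le q$, the map $z_k$ parametrizes a trapezoid, with Jacobian $y^2(b_k-\kappa v)$. So the integral of $|\Phi'|^2$ over these $q$ trapezoids is at least
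$$|q\tau_*-p|^2\int_{-R}^R\frac{d\xi}{L(1+\kappa^2\xi^2)}+o(1).$$

The trapezoids belonging to finitely many distinct cycles shrink to distinct points of the circle, so they are eventually disjoint in $S/\mathbb Z$. By (5), their contributions add up to at most $\operatorname{Im}\tau$. Let $\omega\to0$, and then let $R\to\infty$. If $\rho\ne1$, the last integral tends to $\pi/(|\kappa|L)=\pi/|\log\rho|$. If $\rho=1$, then $\kappa=0$ and it tends to infinity, which is impossible. ∎

## 5. The parabolic case

Suppose $g$ has a parabolic fixed point. We must show that $\lambda\to0$.

Replacing $F(x)$ by $-F(-x)$ and $\Phi(z)$ by $-\overline{\Phi(-\bar z)}$ changes $(\omega,\tau)$ into $(-\bar\omega,-\bar\tau)$. So it suffices to treat $t\ge0$. Put
$$s=t+y,\qquad h=g_s .$$
Since $F$ is increasing, $h\ge g+y$. There are three cases.

**Case A: $g\ge\mathrm{id}$ everywhere.** Then $h\ge\mathrm{id}+y$. Since $\theta(s)\to p/q$, Proposition 3 gives $\tau\to p/q$.

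**Case B: some parabolic fixed point $\alpha$ lies in the closure of $\{g<\mathrm{id}\}$.** There are points $x$ arbitrarily close to $\alpha$ with $g(x)<x$. For each such $x$ and small $t\ge0$, we have $g_t(x)<x$ and $g_t(\alpha)\ge\alpha$. So $g_t$ has a fixed point between $x$ and $\alpha$. Thus the cycle of $\alpha$ is persistent along every sequence with $t\geq 0$. By Lemma 4, the bounded function $\tau$ has no limit value other than $p/q$.

**Case C: neither A nor B holds.** We compute the increment of $\Phi$ around the circle by following orbits of $h$.

The set $\{g<\mathrm{id}\}$ is nonempty. By analyticity it has finitely many components modulo $1$, and their endpoints are non-parabolic fixed points. Label the components $(\alpha_j,\alpha_{j+1})$, $j$ odd, where $(\alpha_j)$ is increasing and $\alpha_{j+2m}=\alpha_j+1$. Then $\alpha_j$ is repelling for even $j$ and attracting for odd $j$. For even $j$ we have $g\ge\mathrm{id}$ on $[\alpha_j,\alpha_{j+1}]$.

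Fix disjoint closed intervals $U_j$ of equal length, centered at the $\alpha_j$, on which $g'\ne1$. For small $\omega$, the map $h$ has exactly one fixed point $\beta_j$ in $U_j$, and $\beta_j\to\alpha_j$. On the closed gap between $U_j$ and $U_{j+1}$,
$$h-\mathrm{id}\ge y\ \ (j\text{ even}),\qquad \mathrm{id}-h\ge\text{const}>0\ \ (j\text{ odd}). \tag{8}$$
One of the maps $h^{\pm1}$ contracts $U_j$ uniformly. Let $r_j<1$ be its derivative at $\beta_j$. For $x\in U_j$ and $k\ge0$,
$$|h(x)-x|\asymp|x-\beta_j|,\qquad |h^{\pm k}(x)-\beta_j|\asymp r_j^k\,|x-\beta_j| . \tag{9}$$
The first relation holds because $|h'-1|\asymp1$ on $U_j$. For the second, each step multiplies the distance $d$ to $\beta_j$ by $r_je^{O(d)}$, and these distances decay geometrically. Let $\ell_j$ be the least integer with $r_j^{\ell_j}\le y$. Then $r_j^{\ell_j}\asymp y$ and $\ell_{j+2m}=\ell_j$.

Fix $j$, and let $x_0$ be the endpoint of the $j$-th gap on its repelling side. Put $x_k=h^k(x_0)$ for $k\in\mathbb Z$. Let $N_j\ge1$ be the first time at which this orbit enters the attracting one of the intervals $U_j,U_{j+1}$. We claim that
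$$\Phi(\beta_{j+1})-\Phi(\beta_j)=(-1)^j(\ell_j+N_j+\ell_{j+1})\,\lambda+O\big(\sqrt{N_j}\big). \tag{10}$$

*Proof of (10).* Take $j$ even; for odd $j$, exchange the roles of $j$ and $j+1$. Put
$$V=\Phi\circ h-\Phi-\lambda .$$
Summing (6) over $q$ steps gives $|V|\le2\sum_{n=1}^qM\circ F_s^n$. Hence $\int_0^1|V|^2dx=O(y)$ by (7).

Let $J_k=[x_k,x_{k+1}]$, $a=-\ell_j$ and $b=N_j+\ell_{j+1}$. We have $|x_0-\beta_j|\asymp1$. Also $|x_{N_j}-\beta_{j+1}|\asymp1$, because $x_{N_j-1}\notin U_{j+1}$ and $h'\asymp1$. By (8) and (9),
$$|J_k|\ge y\quad(0\le k<N_j),\qquad |J_{-k}|\asymp r_j^k,\quad |J_{N_j+k}|\asymp r_{j+1}^k\quad(k\ge0).$$
Summing two geometric series, we obtain
$$\sum_{a\le k<b}\frac y{|J_k|}\le N_j+O(1)=O(N_j).$$
By (9), $J_a$ lies within $O(y)$ of $\beta_j$, and $J_b$ lies within $O(y)$ of $\beta_{j+1}$. So (7) gives, for every $x\in J_0$,
$$\Phi(\beta_{j+1})-\Phi(\beta_j)=\Phi(h^b(x))-\Phi(h^a(x))+O(1)=(b-a)\lambda+\sum_{a\le k<b}V(h^k(x))+O(1).$$

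Now average over $x\in J_0$. The intervals $J_k$ have disjoint interiors and lie in one period. By the chain rule, for every $k\in\mathbb Z$ the variation of $\log(h^k)'$ on $J_0$ is at most $\int_0^1|h''/h'|=O(1)$; this is Denjoy's argument. Thus $(h^k)'\asymp|J_k|/|J_0|$ on $J_0$. Up to a constant factor, the average of the last sum is therefore bounded in modulus by
$$\sum_{a\le k<b}\frac1{|J_k|}\int_{J_k}|V|\le\Big(\sum_{a\le k<b}\frac1{|J_k|}\Big)^{1/2}\Big(\int_0^1|V|^2\Big)^{1/2}=O\big(\sqrt{N_j}\big).$$
This proves (10).

Sum (10) over $0\le j<2m$. The left side adds up to $1$, and the $\ell_j$ cancel. With $N=\sum_jN_j$, we get
$$1=\lambda\sum_j(-1)^jN_j+O(\sqrt N).$$
For odd $j$, (8) gives $N_j=O(1)$. Some even gap contains a parabolic fixed point $\alpha$ of $g$ in its interior. For that gap $h^k(x_0)\to g^k(x_0)<\alpha$ for each fixed $k$, so $N_j\to\infty$. Hence $N\to\infty$ and $\sum_j(-1)^jN_j=N-O(1)$. It follows that $\lambda=O(N^{-1/2})\to0$.

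This proves part 2. ∎

## 6. The hyperbolic case

Suppose $f$ is hyperbolic.

**The limit exists and lies in $\mathbb H$.** Let $Tu=(F'u)\circ F^{-1}$ be the push-forward of periodic vector fields. Take a smooth real periodic function $\chi$ that equals $0$ near the repelling cycles and $1$ near the attracting cycles. As $n\to\infty$, $(F^n)'\to0$ uniformly on the support of $\chi$, and $(F^{-n})'\to0$ uniformly on the support of $1-\chi$. So for a large $n$, the function
$$w=\sum_{k=1}^{n}T^{-k}(1-\chi)-\sum_{k=0}^{n-1}T^k\chi$$
satisfies
$$Tw-w=1-T^{-n}(1-\chi)-T^n\chi\ge\tfrac12 .$$
Equivalently, $F'w-w\circ F\ge\frac12$.

Let $\gamma_\varepsilon$ be the graph of $\varepsilon w$. The point $\zeta=F_\omega(x+i\varepsilon w(x))$ has height above $\gamma_\varepsilon$ equal to
$$\operatorname{Im}\zeta-\varepsilon w(\operatorname{Re}\zeta)=y+\varepsilon\,(F'w-w\circ F)(x)+O(\varepsilon^2+\varepsilon|t|).$$
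This is at least $y+\varepsilon/4$ when $0\le\varepsilon\le\varepsilon_0$ and $|t|\le\varepsilon_0$, for a small fixed $\varepsilon_0>0$. So all these curves are ascending for small $\omega\in\mathbb H$, and $\gamma_{\varepsilon_0}$ is also ascending for $\omega=0$. By Lemma 1,
$$\tau(\omega)=\tau(\omega,\gamma_0)=\tau(\omega,\gamma_{\varepsilon_0})\longrightarrow\tau_*:=\tau(0,\gamma_{\varepsilon_0})\in\mathbb H .$$

**The disk.** Let $I$ be an arc between consecutive points of an attracting cycle, and let $\rho_1<1$ be the multiplier of that cycle. The arc $I$ contains a repelling periodic point, of multiplier $\rho_2>1$. The arcs $I,f(I),\dots,f^{q-1}(I)$ tile the circle, so the variation of $\log(f^q)'$ on $I$ is at most $D_f$. Along $I$, this function goes from $\log\rho_1$ to $\log\rho_2$ and back. Hence
$$|\log\rho_1|+|\log\rho_2|\le D_f/2 .$$
Along $\omega=iy\to0$ every cycle is persistent, so Lemma 4 gives
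$$\frac{\operatorname{Im}\tau_*}{|q\tau_*-p|^2}\ge\frac\pi{|\log\rho_1|}+\frac\pi{|\log\rho_2|}\ge\frac{4\pi}{|\log\rho_1|+|\log\rho_2|}\ge\frac{8\pi}{D_f}.$$
The closed disk of radius $R$ tangent to $\mathbb R$ at $p/q$ from above is $\{|z-p/q|^2\le2R\operatorname{Im}z\}$. So $\tau_*$ lies in this disk for $R=D_f/(16\pi q^2)$.

This proves part 3. The limit now exists at every real point, so the continuous extension exists. ∎

## 7. Optimality of the constant

We use Möbius maps, whose complex rotation numbers were computed in [G2]. Fix $0<a<1$, and put
$$Q(u)=\frac{u+a}{1+au},\qquad \rho=Q'(1)=\frac{1-a}{1+a}.$$
Define the lift $B$ by $e^{2\pi iB(x)}=Q(e^{2\pi ix})$ and $B(0)=0$. Over one period, $B'$ increases from $\rho$ to $1/\rho$ and then decreases back. So $\log B'$ has variation $4|\log\rho|$.

For $\omega\in\mathbb H$, let $\nu$ be the multiplier of the attracting fixed point of $e^{2\pi i\omega}Q$. Let $K$ be a Möbius map conjugating $e^{2\pi i\omega}Q$ to $u\mapsto\nu u$. Then
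$$\Phi_B(z)=\frac1{2\pi i}\log K(e^{2\pi iz})$$
solves (3) for $B$, with $e^{2\pi i\tau_B(\omega)}=\nu$. As $\omega\to0$ we have $\nu\to\rho$, so $\operatorname{Im}\tau_B(\omega)\to|\log\rho|/(2\pi)$.

Now take $F(x)=(B(qx)+p)/q$. The corresponding map $f$ is hyperbolic, has rotation number $p/q$, and has $D_f=4q|\log\rho|$. The function $\Phi_B(qz)/q$, with $\Phi_B$ taken at the parameter $q\omega$, solves (3) for $F$. Hence $\tau(\omega)=(\tau_B(q\omega)+p)/q$, and
$$\operatorname{Im}\bar\tau_f(0)=\frac{|\log\rho|}{2\pi q}=\frac{D_f}{8\pi q^2}.$$
This equals the diameter of the disk in part 3, so no smaller disk suffices. ∎
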